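\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[Rigidity at prescribed times]{Random length-spectrum rigidity at prescribed times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}
\newtheorem{rem}[thm]{Remark}

\def\epsilon{\varepsilon}
\def\phi{\varphi}
\newcommand{\cvn}{\mathrm{cv}_N}
\newcommand{\cvnbar}{\overline{\mathrm{cv}}_N}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dev}{dev}

\begin{document}

\begin{abstract}
Let $(w_n)$ be the non-backtracking simple random walk on the free group $F_N$, or a generating random walk with finite second moment. We prove that for \emph{every} infinite set $I$ of times, almost surely the translation lengths of the elements $w_n$, $n\in I$, distinguish all points of the \emph{closure} of Outer space. For $N\ge4$ the moment condition is optimal. For Outer space itself no moment condition is needed. If $I$ contains arbitrarily long intervals, these elements determine the length function of an arbitrary action of $F_N$ on an $\R$-tree; for general $I$ this is false.
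\end{abstract}

\maketitle

\section{Introduction}

A marked length spectrum rigidity theorem says that a geometric structure on a group can be recovered from the translation lengths of the group elements. Once such a theorem is available, one may ask how few elements suffice. For the free group $F_N$, $N\ge 2$, the basic structures are the trees in the unprojectivized Outer space $\cvn$ of Culler and Vogtmann~\cite{CV} and in its closure $\cvnbar$. A set $R\subseteq F_N$ is \emph{spectrally rigid} if no two distinct trees of $\cvn$ give the same translation length to every element of $R$. It is \emph{strongly spectrally rigid} if the same holds in $\cvnbar$. Finite sets are never spectrally rigid~\cite{SV,CLS}. The two notions differ: the primitive elements form a spectrally rigid set which is not strongly spectrally rigid~\cite{CFKM,Ho1}. Further examples can be found in~\cite{Ray,CR}.

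Kapovich~\cite{Ka} proved that every tail of almost every trajectory of the non-backtracking simple random walk is spectrally rigid. Cantrell~\cite{Ca1} extended this to negatively curved manifolds and to small actions on $\R$-trees. He also showed that a typical ray has arbitrarily sparse rigid subsequences, which are selected after the ray is known. Both arguments use the moments at which the ray spells out specially chosen words. More recently, Cantrell~\cite{Ca2} found the sharp density threshold above which every set of conjugacy classes is spectrally rigid. The sets considered here lie far below that threshold.

We show that the times of observation can be fixed in advance, in any way whatsoever. Fix a free basis $A$ of $F_N$, with word length $|\cdot|$. By a \emph{walk} we mean a process $w_n=s_1\cdots s_n$ of one of two kinds. In the \emph{non-backtracking walk}, $s_1s_2\dots$ is a uniformly random infinite reduced word. In the \emph{$\mu$-walk}, the $s_i$ are independent with law $\mu$, and the support of $\mu$ is always assumed to generate $F_N$ as a semigroup.

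\begin{thm}\label{main}
Let $N\ge2$. Let $(w_n)$ be the non-backtracking walk, or a $\mu$-walk with $\sum_g\mu(g)|g|^2<\infty$. Let $I\subseteq\mathbb N$ be any infinite set. Then almost surely, for all distinct $T,T'\in\cvnbar$,
\[
\limsup_{n\in I,\ n\to\infty}\frac{\big|\,\|w_n\|_T-\|w_n\|_{T'}\big|}{\sqrt n}=\infty .
\]
In particular, almost surely $\{w_n:n\in I,\ n\ge n_0\}$ is strongly spectrally rigid for every $n_0$.
\end{thm}

If we restrict either the trees or the times, the moment condition disappears.

\begin{thm}\label{free}
Let $N\ge 2$, let $(w_n)$ be any walk, and let $I\subseteq \mathbb N$ be infinite.
\begin{enumerate}
\item Almost surely $\{w_n:n\in I\}$ is spectrally rigid.
\item If $I$ contains arbitrarily long intervals, then almost surely any two isometric actions of $F_N$ on $\R$-trees whose length functions agree on $\{w_n:n\in I\}$ have the same length function.
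\end{enumerate}
\end{thm}

Part (2) applies to the tails considered in~\cite{Ka} and to suitable sets $I$ of arbitrarily slow growth, and it assumes nothing about arc stabilizers. One might hope for a statement with no condition on the measure, the trees or the times. It is false in two different ways.

\begin{thm}\label{sharp}
\leavevmode
\begin{enumerate}
\item Let $N\ge4$ and let $\psi\ge0$ satisfy $\psi(t)=o(t^2)$. There are a $\mu$-walk with $\sum_g\mu(g)\psi(|g|)<\infty$ and an infinite set $I$ such that, with probability at least $1/2$, the set $\{w_n:n\in I\}$ is not strongly spectrally rigid.
\item Let $N\ge2$ and let $(w_n)$ be the non-backtracking walk. There is an infinite set $I$ such that, with probability at least $1/2$, all $w_n$, $n\in I$, are elliptic in some simplicial $F_N$-tree $T$ with nonzero length function. In particular, they do not distinguish $T$ from $2T$.
\end{enumerate}
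\end{thm}

We leave open whether the moment condition is needed for $N=2,3$, and whether Theorem~\ref{main} extends to small actions outside $\cvnbar$.

Let us describe the proof of Theorem~\ref{main}. For a single pair $T,T'$ the conclusion comes from a central limit theorem; compare the use of such theorems for rigidity in~\cite{DM,Ca2}. The difficulty is that the trees may depend on the trajectory. We overcome it with a central limit approximation that is uniform over compactified Outer space (Proposition~\ref{prop:unif}). The key observation is that, on words of length at most $L$, suitably rounded displacement functions of trees form a class of Vapnik--Chervonenkis dimension $O(\log L)$. To see this we regard trees as degenerations of representations into $SL_2(\R)$, in the spirit of Morgan and Shalen~\cite{MoS}, and count sign patterns of polynomials, as Goldberg and Jerrum~\cite{GJ} do in learning theory. We then apply this bound at every level of the dyadic decomposition that Mathieu and Sisto~\cite{MS} use to prove central limit theorems.

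\begin{rem}
The set $I$ cannot be allowed to depend on the trajectory. Let $T,T'$ be the roses with edge lengths $(2,1,1,\dots)$ and $(1,2,1,\dots)$. By Atkinson's recurrence theorem~\cite{At}, almost surely the non-backtracking walk has infinitely many $n$ for which $s_{n+1}=s_1$ and the first two generators (counted with their inverses) occur equally often in $w_n$. For these $n$ we have $\|w_n\|_T=\|w_n\|_{T'}$.
\end{rem}

\section{Outer space and quasi-additive functions}

The points of $\cvn$ are the universal covers of marked metric graphs. We identify a tree with its translation length function. Then $\cvnbar$ consists of the nonzero pointwise limits of elements of $\cvn$. These are the length functions of the nontrivial minimal very small actions~\cite{BF,CL,Ho2}. In particular, every nontrivial minimal action with trivial arc stabilizers belongs to $\cvnbar$.

Let $B(L)=\{g\in F_N:|g|\le L\}$, and let $(g|h)$ be the length of the longest common prefix of the reduced words $g,h$. For $\phi:F_N\to\R$ put
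\[
\delta_\phi(u,v)=\phi(u)+\phi(v)-\phi(uv).
\]
We call $\phi$ \emph{quasi-additive} if $|\delta_\phi(u,v)|\le K(1+(u^{-1}|v))$ for some $K$ and all $u,v$. Since $(g^{-j}|g^k)=(g^{-1}|g)$ for $j,k\ge1$, the limit $\bar\phi(g)=\lim_k\phi(g^k)/k$ then exists. It is invariant under conjugation, and
\begin{equation}\label{eq:stable}
|\phi(g)-\bar\phi(g)|\le K\big(1+(g^{-1}|g)\big).
\end{equation}

Let $\cL_0$ be the set of functions $\ell(g)=d_T(o,go)$ with $T\in\cvn$, $o\in T$ and $\sum_{a\in A}\ell(a)\le1$. Let $\cL$ be its pointwise closure. The bounded cancellation lemma~\cite[Lemma~3.1]{GJLL} says that if $uv$ is reduced, then $uo$ lies within $\sum_a d_T(o,ao)$ of $[o,uvo]$. Consequently every $\ell\in\cL$ satisfies
\begin{equation}\label{eq:bbt}
0\le\ell(g)\le|g|,\qquad 0\le\delta_\ell(u,v)\le2+2(u^{-1}|v).
\end{equation}

\begin{lem}\label{lem:base}
For every $T\in\cvnbar$ and all sufficiently small $c>0$ there is $\ell\in\cL$ with $\bar\ell=c\|\cdot\|_T$.
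\end{lem}

\begin{proof}
Let $T_i\to T$ with $T_i\in\cvn$, and let $M$ bound all $\|g\|_{T_i}$ with $|g|\le2$. The axes of distinct $a,b\in A$ in $T_i$ are at distance at most $\|ab\|_{T_i}/2\le M/2$. By the Helly property, some point $o_i$ is within $M/2$ of all these axes, so $d(o_i,ao_i)\le2M$. For $c\le1/(2NM)$ the functions $c\,d(o_i,go_i)$ lie in $\cL_0$. Let $\ell$ be a subsequential limit. By \eqref{eq:stable} applied to $g^k$ and by \eqref{eq:bbt}, the convergence $\ell(g^k)/k\to\bar\ell(g)$ is uniform on $\cL$. Hence $\bar\ell=c\|\cdot\|_T$.
\end{proof}

\section{Cancellation in random products}

\begin{conv}
The letter $C$ denotes constants depending only on $N$ and the walk. For a random variable, $\|\cdot\|_p$ is the $L^p$-norm.
\end{conv}

Let $Cyl(z)\subseteq F_N$ be the set of reduced words with prefix $z$. For a $\mu$-walk put
\[
\kappa(t)=\sup\{\PP(w_n^{\epsilon}\in Cyl(z)):\ n\ge0,\ |z|=t,\ \epsilon=\pm1\}.
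\]
If $g$ is independent of $w_n$, then
\begin{equation}\label{eq:kappa}
\PP\big((g|w_n^{\pm1})\ge t\big)\le\kappa(t)\,\PP(|g|\ge t).
\end{equation}

\begin{lem}\label{lem:canc}
For every $\mu$-walk the following hold.
\begin{enumerate}
\item $\kappa(t)\to0$ as $t\to\infty$.
\item For every $g\in F_N$ we have $\limsup_n\PP\big(((gw_n)^{-1}|gw_n)\ge t\big)\le2\kappa(t)$.
\item Suppose that $\mu$ has finite second moment. Then $\E(g|w_n^{\pm1})\le C$ for all $g,n$. If $u,v$ are independent with the laws of $w_m,w_n$, then $\|(u^{-1}|v)\|_3\le Cm^{2/5}$.
\end{enumerate}
\end{lem}

\begin{proof}
As $w_n^{-1}$ has the law of the reflected walk, in estimating $\kappa$ we need only consider $\epsilon=1$.

(1) The walk converges almost surely to a point of $\partial F_N$ whose law has no atoms~\cite[Theorem~1.1]{MT}. Suppose that $\PP(w_{n_i}\in Cyl(z_i))\ge\eta>0$ with $|z_i|\to\infty$. Then $n_i\to\infty$, and we may assume $z_i\to\zeta\in\partial F_N$. Each prefix of $\zeta$ is then a prefix of the limit point with probability at least $\eta$. So $\zeta$ is an atom, a contradiction.

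(2) Write $gw_n=uv$ with $u=gw_{\lfloor n/2\rfloor}$. With probability tending to one, $|u|,|v|\ge2t$. If moreover $(u^{-1}|v)<t$ and $(u|v^{-1})<t$, then $((uv)^{-1}|uv)<t$. Now apply \eqref{eq:kappa}.

(3) Some convolution power of $\mu$ charges $1$ and two non-commuting elements. By non-amenability it has norm less than $1$ on $\ell^2(F_N)$. Thus $\PP(w_k=g)\le C\rho^k$ for some $\rho<1$ and all $k,g$. Let $|z|=t\ge 1$. If the walk first enters $Cyl(z)$ at time $k$, then $w_{k-1}=zp^{-1}$ for a nonempty prefix $p$ of $s_k$. This has probability at most $C\rho^k\,\E|s_1|$. On the other hand, entering by time $k$ requires $|s_1|+\dots+|s_k|\ge t$, which has probability at most $Ck^2/t^2$. Splitting at $k=\lceil C\log(t+1)\rceil$ gives
\[
\kappa(t)\le Ct^{-2}\log^2(t+1).
\]
The first claim follows from \eqref{eq:kappa}. Since $\PP(|u|\ge t)\le Cm^2/t^2$, we also get
\[
\E(u^{-1}|v)^3\le C\sum_{t\ge1}\min(1,m^2/t^2)\log^2(t+1)\le Cm\log^2(m+1).\qedhere
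\]
\end{proof}

In the non-backtracking walk there is no cancellation between adjacent blocks of steps, and $\PP((w_n^{-1}|w_n)\ge t)\le(2N-1)^{-t}$. So the sequence $(w_n^{-1}|w_n)$ is tight for every walk.

\section{Finite-dimensional models of length functions}

\subsection{Algebraic models}
For a homomorphism $\rho:F_N\to SL_2(\R)$, let $P_g(\rho)$ be the sum of the squares of the entries of $\rho(g)$. This is a polynomial of degree at most $2|g|$ in the $4N$ entries of the matrices $\rho(a)$, $a\in A$, and $P_g(\rho)\ge2$.

\begin{defn}
Let $\cF$ be the set of functions $f:F_N\to\mathbb Z$ such that
\begin{enumerate}
\item $\sup|f-\ell|\le1$ for some $\ell\in\cL$;
\item on each finite subset of $F_N$, the function $f$ coincides with $g\mapsto\lfloor\log_\tau P_g(\rho)\rfloor$ for some $\rho$ and some $\tau>1$.
\end{enumerate}
\end{defn}

Every $f\in\cF$ satisfies $0\le f(g)\le|g|+1$ and $|\delta_f(u,v)|\le5+2(u^{-1}|v)$.

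\begin{lem}\label{lem:model}
For every $\ell\in\cL$ there is $f\in\cF$ with $\sup|f-\ell|\le1$, and hence $\bar f=\bar\ell$.
\end{lem}

\begin{proof}
First let $\ell\in\cL_0$ come from a metric graph, subdivided so that the basepoint is a vertex. To the oriented edges $e$ assign rotations $R_e\in SO(2)$ through angles that are distinct modulo $\pi$. Writing $|e|$ for the length of $e$, put
\[
M_e=R_e\begin{pmatrix}0&t^{|e|}\\-t^{-|e|}&0\end{pmatrix}R_{\bar e}^{-1}.
\]
Since $M_eM_{\bar e}=-1$, multiplying along paths defines a homomorphism $F_N\to PSL_2(\R)$. Lift it to $\rho_t:F_N\to SL_2(\R)$. As $t\to\infty$ we have $t^{-|e|}M_e\to R_eE_{12}R_{\bar e}^{-1}$, where $E_{12}$ is the matrix unit. For $e'\ne\bar e$, the matrix $E_{12}R_{\bar e}^{-1}R_{e'}E_{12}$ is a nonzero multiple of $E_{12}$. Applying this along the reduced loop representing $g$, we see that $t^{-2\ell(g)}P_g(\rho_t)$ has a positive limit. Hence $\log_{t^2}P_g(\rho_t)\to\ell(g)$.

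It follows that every $\ell\in\cL$ is a pointwise limit of functions $\log_{\tau_i}P_g(\rho_i)$. Let $f$ be a subsequential limit of their integer parts.
\end{proof}

The \emph{VC dimension} of a class $\mathcal H$ of real functions is the largest $d$ for which there are points $x_1,\dots,x_d$ and numbers $r_1,\dots,r_d$ such that every subset of $\{1,\dots,d\}$ has the form $\{i:h(x_i)>r_i\}$ with $h\in\mathcal H$.

\begin{prop}\label{prop:vc}
Let $L\ge2$. The class $\cF$ restricted to $B(L)$, and the class $\{\delta_f:f\in\cF\}$ restricted to $\{(u,v):|u|+|v|\le L\}$, have VC dimension at most $C\log L$.
\end{prop}

\begin{proof}
By Warren's theorem~\cite{Wa,PR}, $m$ real polynomials of degree at most $\Delta$ in $k$ variables realize at most $(C_k\Delta m)^k$ sign vectors in $\{-,0,+\}^m$. For $R\subseteq B(L)$, the restriction $f|_R$ is determined by the signs of the polynomials $P_g(\rho)-\tau^j$, where $g\in R$ and $1\le j\le L+1$. So there are at most $(CL^2\#R)^{4N+1}$ restrictions. The values of $f$ or $\delta_f$ at $d$ points involve at most $3d$ elements of $B(L)$. Thus in both cases $2^d\le(CL^2d)^{4N+1}$, which gives $d\le C\log L$.
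\end{proof}

\subsection{A maximal inequality}
We use two standard facts~\cite[Theorems~2.6.7 and~2.14.1]{VW}. Let $\mathcal H$ be a class of functions on a countable set with an \emph{envelope} $H$, meaning that $|h|\le H$ for all $h\in\mathcal H$. For a finitely supported probability measure $Q$, let $\mathcal N(\epsilon,Q)$ be the least number of $L^2(Q)$-balls of radius $\epsilon\|H\|_{L^2(Q)}$ that cover $\mathcal H$. First, if $\mathcal H$ has VC dimension at most $d$, where $d\ge1$, then
\begin{equation}\label{eq:cover}
\log\mathcal N(\epsilon,Q)\le Cd\log(2/\epsilon)\qquad(0<\epsilon<1).
\end{equation}
Second, for independent identically distributed $X_i$,
\begin{equation}\label{eq:max}
\Big\|\sup_{h\in\mathcal H}\Big|\sum_{i=1}^m\big(h(X_i)-\E h(X_i)\big)\Big|\Big\|_2
\le C\sqrt m\,\|H(X_1)\|_2\,\sup_Q\int_0^1\!\sqrt{1+\log\mathcal N(\epsilon,Q)}\,d\epsilon .
\end{equation}
For a class of VC dimension at most $d$, the right side is at most $C\sqrt{dm}\,\|H(X_1)\|_2$.

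\begin{notation}
For random variables $X(f)$ indexed by $f\in\cF$, put
\[
\dev X(f)=\big\|\sup\nolimits_{f\in\cF}|X(f)-\E X(f)|\,\big\|_2 .
\]
This is a seminorm on such families.
\end{notation}

\begin{lem}\label{lem:long}
If $g_1,\dots,g_m\in F_N$ are independent and identically distributed with $\E|g_1|^2<\infty$, and $D\subseteq F_N$, then
\[
\dev\sum_if(g_i)\one_D(g_i)\le C\sqrt m\,\big\|(1+|g_1|)\one_D(g_1)\big\|_2 .
\]
\end{lem}

\begin{proof}
The class $\{f\one_D\}$ has the envelope $H(g)=(1+|g|)\one_D(g)$. Fix $Q$ with $Q(D)>0$ and $\epsilon\in(0,1)$, and let $L=\lceil20/\epsilon\rceil$. Cut each reduced word $g$ into $k(g)=\max(1,\lceil|g|/L\rceil)$ pieces $p_j(g)\in B(L)$. Then $|f(g)-\sum_jf(p_j(g))|\le5|g|/L\le\epsilon|g|/4$. Let $Q'$ be the probability measure on $B(L)$ obtained by giving mass $Q(g)k(g)$ to each piece of each $g\in D$ and normalizing. The total mass before normalizing is at most $\|H\|^2_{L^2(Q)}$. By the Cauchy--Schwarz inequality,
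\[
\|(f-f')\one_D\|_{L^2(Q)}\le\big(\epsilon/2+\|f-f'\|_{L^2(Q')}\big)\|H\|_{L^2(Q)} .
\]
On $B(L)$ the class $\cF$ has the envelope $L+1$. Proposition~\ref{prop:vc} and \eqref{eq:cover} therefore give $\log\mathcal N(\epsilon,Q)\le C\log L\cdot\log(L/\epsilon)\le C\log^2(2/\epsilon)$. Apply \eqref{eq:max}.
\end{proof}

\section{Uniform fluctuations and rigidity}

In this section the walk is as in Theorem~\ref{main}. By Lemma~\ref{lem:canc}(3), or trivially in the non-backtracking case, the sequence $\E f(w_n)$ is additive up to an error $C$. So there are numbers $\lambda(f)$ with $|\E f(w_n)-n\lambda(f)|\le C$ for all $f\in\cF$ and all $n$. Put
\[
Z_n(f)=\frac{f(w_n)-\E f(w_n)}{\sqrt n}.
\]
Given $J$ and $L$, let $b_1,b_2,\dots$ be the products of consecutive blocks of $2^J$ steps, and put
\[
Y_n(f)=\frac1{\sqrt n}\sum_{i\le n/2^J}\Big((f\one_{B(L)})(b_i)-\E(f\one_{B(L)})(b_i)\Big).
\]
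Note that $Y_n(f)$ depends only on $f|_{B(L)}$, for which there are finitely many possibilities.

\begin{prop}\label{prop:unif}
For every $\epsilon>0$ there are $J,L$ such that
\[
\limsup_{n\to\infty}\dev\big(Z_n(f)-Y_n(f)\big)\le\epsilon.
\]
In particular, $\sup_n\dev Z_n(f)<\infty$.
\end{prop}

\begin{proof}
Let $u_1,v_1,u_2,v_2,\dots$ be the products of consecutive blocks of $2^j$ steps. We claim that
\begin{equation}\label{eq:level}
\dev\sum_{i=1}^m\delta_f(u_i,v_i)\le C\sqrt m\,(j+1)^{3/2}\,2^{2j/5}.
\end{equation}

For a $\mu$-walk the pairs $(u_i,v_i)$ are independent. By Lemma~\ref{lem:canc}(3), the envelope $H=5+2(u^{-1}|v)$ satisfies $\|H\|_3\le C2^{2j/5}$. Let $D_0=\{|u|+|v|\le2\}$ and $D_k=\{2^k<|u|+|v|\le2^{k+1}\}$ for $k\ge1$. By Chebyshev's inequality, $\PP(D_k)\le C\min(1,4^{j-k})$. The class $\{\delta_f\one_{D_k}\}$ has VC dimension at most $C(k+1)$. By \eqref{eq:max} and H\"older's inequality, the left side of \eqref{eq:level} is at most
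\[
C\sqrt m\sum_{k\ge0}\sqrt{k+1}\,\|H\|_3\,\PP(D_k)^{1/6},
\]
and \eqref{eq:level} follows.

For the non-backtracking walk we have $|\delta_f(u_i,v_i)|\le5$. Let $y_i$ be the last letter of $v_i$, and obtain $y_0$ by extending the stationary sequence of letters one step back. Given all the $y_i$, the pairs $(u_i,v_i)$ are independent, and the law of each depends only on its \emph{type} $(y_{i-1},y_i)$. Applying \eqref{eq:max} to each of the $4N^2$ types, we see that the sum minus its conditional expectation contributes at most $C\sqrt{m(j+1)}$. The conditional expectation is a linear combination, with coefficients in $[-5,5]$, of the numbers of pairs of each type. These numbers have variance at most $Cm$, uniformly in $j$, because the chain of letters mixes exponentially. This proves \eqref{eq:level}.

Now cut the first $n$ steps into blocks of $2^j$ steps, the last one possibly shorter. Let $S_j(f)$ be the sum of $f$ over the products of these blocks. Then $S_j(f)=f(w_n)$ once $2^j\ge n$. For $2^j<n$, the difference $S_j-S_{j+1}$ is the sum in \eqref{eq:level} with $m=\lfloor n/2^{j+1}\rfloor$, plus at most one term $\delta_f(u,v)$ in which $v$ comes from a shorter block. That term contributes at most $C2^{2j/5}$. Hence
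\[
\dev\big(f(w_n)-S_J(f)\big)\le C\sqrt n\sum_{j\ge J}(j+1)^{3/2}2^{-j/10}\le\frac{\epsilon\sqrt n}2
\]
for large $J$. Fix such a $J$. The incomplete block in $S_J$ contributes an amount bounded independently of $n$. For large $L$, the blocks with $|b_i|>L$ contribute at most $\epsilon\sqrt n/2$. Indeed, for a $\mu$-walk this follows from Lemma~\ref{lem:long}, and for the non-backtracking walk there are no such blocks once $L\ge2^J$.
\end{proof}

\begin{lem}\label{lem:clt}
Let $f,f'\in\cF$ satisfy $\lambda(f)=\lambda(f')$ and $\bar f\ne\bar f'$. Then $Z_n(f)-Z_n(f')$ converges in law to a centered normal variable with positive variance.
\end{lem}

\begin{proof}
For fixed $J,L$, the sequence $Y_n(f)-Y_n(f')$ satisfies the central limit theorem for independent variables or for finite Markov chains, and its variances converge. By Proposition~\ref{prop:unif}, $Z_n(f)-Z_n(f')$ also converges to a centered normal law, whose variance is the limit of the variances. Put $\phi=f-f'$. It suffices to find $k$ and $c>0$ with $\operatorname{Var}\phi(w_{mk})\ge cm$ for all $m$. We may assume that $\bar\phi(g)>0$ for some cyclically reduced $g$, so that $\phi(g^r)\to\infty$. Once $k$ is chosen, $g_1,\dots,g_m$ will denote the products of consecutive blocks of $k$ steps.

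Consider a $\mu$-walk. If $x,y$ are independent products of any numbers of steps, Lemma~\ref{lem:canc}(3) gives
\[
|\E\phi(xpy)-\E\phi(x)-\phi(p)-\E\phi(y)|\le C\qquad\text{for all }p\in F_N.
\]
Both $1$ and $g$ are nonempty products of elements of the support of $\mu$. So we can find $k$ and a power $p$ of $g$ such that $\mu^{*k}$ charges both $1$ and $p$, and $\phi(p)-\phi(1)\ge2C+1$. Then $\E(\phi(w_{mk})\mid g_i)$ has variance at least some $c>0$ independent of $i$ and $m$. Since the $g_i$ are independent, Bessel's inequality gives $\operatorname{Var}\phi(w_{mk})\ge cm$.

Consider the non-backtracking walk. Since $|\E\phi(w_n)|\le C$, there are words of every length with $\phi\le C$. Take such a word of length $|g^r|$, with $r$ large, and add two letters at each end of it and of $g^r$. In this way we get reduced words $q,p$ of the same length $k$, both beginning and ending with a fixed $a\in A$, with $\phi(p)-\phi(q)\ge41$. Replacing a subword $q$ of a reduced word by $p$ increases $\phi$ by at least $1$. Condition on the set $S=\{i:g_i\in\{p,q\}\}$ and on the other blocks. The choices between $p$ and $q$ are then independent and fair. By Bessel's inequality the conditional variance is at least $\#S/4$. Finally, $\E\#S$ is a positive multiple of $m$.
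\end{proof}

We are ready to prove the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
The sequences $\sup_f|Z_n(f)|$ and $(w_n^{-1}|w_n)$ are tight. After replacing $I$ by an infinite subset, we may assume that almost surely both are $o(\sqrt n)$ along $I$.

Call $U\subseteq\cF\times\cF$ \emph{basic} if it is nonempty and consists of all pairs with given restrictions to some ball $B(L)$. There are countably many basic sets. Put
\[
X_U=\limsup_{n\in I}\ \inf_{(f,f')\in U}\big(Z_n(f)-Z_n(f')\big).
\]
Deleting the first $k$ steps changes $f(w_n)$ by at most $|w_k|+2$. So $X_U$ is measurable with respect to the tail $\sigma$-algebra of $(s_i)$, which is trivial. Thus $X_U$ almost surely equals a constant $x_U\in[-\infty,\infty]$. Let $\Omega$ be the event of probability one on which the two $o(\sqrt n)$ estimates hold and $X_U=x_U$ for every basic $U$.

Let $T\ne T'$ in $\cvnbar$. By Lemmas~\ref{lem:base} and~\ref{lem:model}, after rescaling both trees by the same factor, their length functions are $\bar f,\bar f'$ for some $f,f'\in\cF$. On $\Omega$, by \eqref{eq:stable},
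\[
\frac{\|w_n\|_T-\|w_n\|_{T'}}{\sqrt n}=\sqrt n\,\big(\lambda(f)-\lambda(f')\big)+Z_n(f)-Z_n(f')+o(1)\qquad(n\in I).
\]
If $\lambda(f)\ne\lambda(f')$, the first term dominates and we are done. Otherwise it suffices to find, for each real $x$, a basic set $U\ni(f,f')$ with $x_U\ge x$.

By Lemma~\ref{lem:clt}, $\PP(Z_n(f)-Z_n(f')>x+4)$ tends to some $p>0$. By Proposition~\ref{prop:unif} we can choose $J,L$ such that $\PP(\sup_{\cF}|Z_n-Y_n|>1)<p/3$ for large $n$. Let $U$ consist of the pairs that agree with $(f,f')$ on $B(L)$. Since $Y_n$ depends only on restrictions to $B(L)$, for large $n$ the infimum in the definition of $X_U$ exceeds $x$ with probability at least $p/2$. Hence $\PP(X_U\ge x)\ge p/2$, and so $x_U\ge x$.
\end{proof}

\section{Rigidity without moment conditions}

\subsection{Arbitrary times}

\begin{lem}\label{lem:single}
Let $(w_n)$ be a $\mu$-walk, let $I$ be infinite, and let $\phi$ be quasi-additive with $\bar\phi\ne0$. Then almost surely $\bar\phi(w_n)\ne0$ for some $n\in I$.
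\end{lem}

\begin{proof}
Suppose that the event $W=\{\bar\phi(w_n)=0\text{ for all }n\in I\}$ has probability $\eta>0$. Choose $t$ with $5\kappa(t)<\eta/2$, and let $K$ be the constant of quasi-additivity. As in Lemma~\ref{lem:clt}, there are two strings of $k$ steps, each of positive probability, with products $1$ and $p$, where $|\phi(p)|>3K(1+t)$. If $(p^{-1}|z)$, $(z^{-1}|z)$ and $((pz)^{-1}|pz)$ are all less than $t$, then $\bar\phi(pz)\ne\bar\phi(z)$ by \eqref{eq:stable}. So \eqref{eq:kappa} and Lemma~\ref{lem:canc}(2) give
\begin{equation}\label{eq:both}
\limsup_n\PP\big(\bar\phi(pw_n)=\bar\phi(w_n)\big)<\eta/2.
\end{equation}

Let $\pi$ be the smaller of the probabilities of the two strings. Choose $m$ and an event $W'$ depending on the first $m$ steps with $\PP(W\triangle W')<\pi\eta/6$. Overwrite steps $m+1,\dots,m+k$ by either string. This does not affect $W'$, and the resulting sequence lies in $W\triangle W'$ with probability less than $\eta/6$. So with probability at least $\eta/2$ both overwritten sequences lie in $W$. In that case $\bar\phi(pz)=\bar\phi(z)=0$ for all $n\in I$ with $n>m+k$, where $z=s_{m+k+1}\cdots s_nw_m$. Since $z$ has the law of $w_{n-k}$, this contradicts \eqref{eq:both}.
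\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}(1)]
By Theorem~\ref{main} we need only treat $\mu$-walks. For each of the countably many pairs of marked graphs, let $V$ be the span of the length functions of all metrics on the two graphs. This space is finite-dimensional, and its elements have the form $\bar\phi$ with $\phi$ quasi-additive. For $R\subseteq F_N$, let $V_R\subseteq V$ be the subspace of functions vanishing on $R$. Every $V_R$ equals $V_{R'}$ for a finite $R'$, so there are countably many such subspaces. Choose a nonzero function in each nonzero one. By Lemma~\ref{lem:single}, almost surely none of the chosen functions vanishes on $R=\{w_n:n\in I\}$. Then $V_R=0$ for every $V$, so $R$ is spectrally rigid.
\end{proof}

\subsection{Arbitrary trees}

\begin{prop}\label{prop:det}
Let $R\subseteq F_N$. Suppose that for every reduced word $u$ there is $g\in F_N$ such that $gp\in R$ for all prefixes $p$ of $u$. Then any two actions on $\R$-trees $T,T'$ whose length functions agree on $R$ have the same length function.
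\end{prop}

\begin{proof}
We use basic facts from~\cite[\S\S1--2]{CM}. In any $\R$-tree, $\max(\|gh\|,\|gh^{-1}\|)$ is at least $\|g\|+\|h\|$ if $g,h$ are hyperbolic, and is at most $\|g\|+\|h\|$ if $\|gh\|\ne\|gh^{-1}\|$. If $y,y'$ are elliptic and $y^{-1}y'$ is hyperbolic, then the bridge between the fixed sets of $y$ and $y'$ lies in the axis of $y^{-1}y'$ and has length $\|y^{-1}y'\|/2$.

Suppose that $\|h\|_T>\|h\|_{T'}$, with $h$ cyclically reduced. We claim that if $xh^k\in R$ for $|k|\le2$, then $x$ is elliptic in $T$. Let $a_k$ be the common length of $xh^k$ in the two trees. If $|k|\le1$ and $a_k>0$, the first inequality in $T$ and the second in $T'$ force $a_{k-1}=a_{k+1}>a_k$. So $a_0>0$ would give $a_1>a_0$ and then $a_0>a_1$. This proves the claim.

Let $S$ be the semigroup of words $h^3qh^3$ that are reduced as written. For every $q\in F_N$ it contains $h^nqh^n$ for all large $n$. Given $z\in S$, apply the hypothesis to $u=h^3zh^3$ and put $x=gh^3$. By the claim,
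\begin{equation}\label{eq:ell}
x,\quad xh,\quad xz,\quad xzh\quad\text{are elliptic in }T.
\end{equation}
We choose $z$ so that this is impossible.

If $F_N$ fixes an end of $T$, then $\|\cdot\|_T$ is the absolute value of a homomorphism, and $x,xh$ cannot both be elliptic. Suppose next that $F_N$ preserves the axis of $h$ and that some $q$ reverses it. Take $z=h^nqh^n$. One of $x,xz$ acts on this line by a translation, so it and its product with $h$ cannot both be elliptic.

In the remaining case the action is irreducible, and some $q$ moves the pair of ends of the axis of $h$ off itself. For large $n$, the element $z=h^nqh^n\in S$ is hyperbolic and fixes neither of these ends. Replacing $z$ by a power, we may assume that the axes of $z$ and $h$ share no segment of length $\|z\|_T/2$. By \eqref{eq:ell}, the fixed sets of $x$ and $xz$ both meet the axis of $h$. Their bridge therefore lies in both axes, and it has length $\|z\|_T/2$. This is a contradiction.
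\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}(2)]
The set $I$ contains infinitely many disjoint intervals of each length. So almost surely every finite string of steps of positive probability occurs during an interval of times contained in $I$. Since every letter is a product of possible steps, Proposition~\ref{prop:det} applies to $\{w_n:n\in I\}$.
\end{proof}

\section{Optimality of the moment condition}

Let $N\ge4$, let $a,b,c\in A$ be distinct, and let $H=\langle A\setminus\{c\}\rangle$. Let $\theta$ be the automorphism that fixes $H$ and inverts $c$. For $T\in\cvnbar$ put
\[
D_T(g)=\|g\|_T-\|\theta g\|_T .
\]
We will find a tree $T$ for which $D_T$ is nonzero but vanishes on $\{w_n:n\in I\}$.

\subsection{A family of trees}
There is a minimal $H$-tree $Y$ with trivial arc stabilizers, together with a nonempty invariant subset $Y_*$ and a dense subgroup $\Lambda\le\R$, such that:
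\begin{itemize}
\item $Y_*$ contains all branch points, and its points have non-abelian stabilizers;
\item for $p\in Y_*$ and $y\in Y$, we have $y\in Y_*$ if and only if $d(p,y)\in\Lambda$.
\end{itemize}
Indeed, let $Y_0$ be the $\langle a,b\rangle$-tree dual to the foliation of the punctured torus $(\R^2\setminus\mathbb Z^2)/\mathbb Z^2$ given by $dx+\alpha\,dy$, with $\alpha$ irrational. Put $\Lambda=\mathbb Z+\alpha\mathbb Z$. The function $x+\alpha y$ induces a map $Y_0\to\R$ which is piecewise isometric on arcs. It folds only on the preimage of $\Lambda$, which is the orbit of the point $o$ fixed by $[a,b]$. Obtain $Y$ by gluing translates of $Y_0$ along translates of $o$, according to the splitting $H=\langle a,b\rangle*\langle A\setminus\{a,b,c\}\rangle$, with the second factor fixing $o$. Take $Y_*=Ho$. Since arc stabilizers are trivial, the stabilizer of a point acts freely on the directions at that point.

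For $y_+,y_-\in Y$ and $r>0$, form an $F_N$-tree $T(y_+,y_-,r)$ from copies $gY$, $g\in F_N/H$, by joining $gy_-$ to $gcy_+$ with an edge of length $r$ for every $g\in F_N$. This tree is minimal with trivial arc stabilizers, so it lies in $\cvnbar$. Elements conjugate into $H$ have the same length as in $Y$. Any other $g$ is conjugate to a cyclically reduced word $c^{\epsilon_1}h_1\cdots c^{\epsilon_m}h_m$ with $\epsilon_i=\pm1$ and possibly trivial \emph{syllables} $h_i\in H$. With indices modulo $m$,
\begin{equation}\label{eq:len}
\|g\|_T=mr+\sum_{i=1}^md\big(y_{\epsilon_i},h_iy_{-\epsilon_{i+1}}\big).
\end{equation}
Each of $y_+,y_-$ appears exactly $m$ times in this sum. Let $\cT$ be the set of these trees with $y_\pm\in Y_*$. For points of $Y_*$ we have $d(p,p'')\equiv d(p,p')+d(p',p'')$ modulo $2\Lambda$. So for $T\in\cT$ the sum in \eqref{eq:len} is congruent to $m\,d(o,y_+)+m\,d(o,y_-)+\sum d(o,h_io)$, for both $g$ and $\theta g$. Hence
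\begin{equation}\label{eq:parity}
D_T(g)\in2\Lambda\qquad(T\in\cT,\ g\in F_N).
\end{equation}

To \emph{slide} $y_\epsilon$ by $s<r$ means to move it a distance $s$ along an arc and to replace $r$ by $r-s$; compare the trees in~\cite{Ho1}. A direction at $y_\epsilon$ is \emph{free} for a syllable $h$ if it contains none of the four points $h^{\pm1}y_\pm$. Sliding in such a direction increases the corresponding term of \eqref{eq:len} by $s$ for each appearance of $y_\epsilon$. (When $h\neq 1$ fixes $y_\epsilon$, this uses the triviality of arc stabilizers.) Thus sliding in a direction that is free for all syllables of $g$ preserves $\|g\|_T$.

\begin{lem}\label{lem:coarse}
Let $T_1,\dots,T_q\in\cT$ and let $R\subseteq F_N$ be finite. There are slides $(T_i^s)_{0\le s\le\rho_i}$ of $y_+$ in the trees $T_i$, preserving all lengths on $R$, and a cyclically reduced word $z$, such that each function $s\mapsto D_{T_i^s}(z)$ takes both positive and negative values.
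\end{lem}

\begin{proof}
There are infinitely many directions at $y_+$. So we can slide along an arc $(y^s)$ in a direction that is free for all syllables of elements of $R$. For $t\in\Lambda\cap(0,\rho_i)$, choose $h\ne1$ in $H$ fixing $y^t$. By \eqref{eq:len}, as a function of $s$,
\[
D_{T_i^s}(chc^{-1}a)=2|s-t|-d(y^s,ay^s)+\text{const}.
\]
So the matrix $(D_{T_i^s}(g))_{s,g}$ has infinite rank for each $i$. We can therefore choose two parameters on each slide so that the resulting $2q$ functions $D$ are linearly independent. There are then nontrivial cyclically reduced words $g_j$ and nonzero integers $m_j$ such that, on each slide, $\sum_jm_jD(g_j)$ is positive at the first parameter and negative at the second. As $D\circ\theta=-D$, we may assume that all $m_j>0$. Let $z$ be the product of the words $g_j^{Mm_j}$, with single letters inserted to make it cyclically reduced. By quasi-additivity $D(z)=M\sum_jm_jD(g_j)+O(1)$, so any large $M$ will do.
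\end{proof}

\subsection{Adjusting a tree to a random element}
Let $\cS\subseteq\cT$ and $R\subseteq F_N$ be finite. Call $g$ \emph{$(\cS,R)$-adjustable} if for every $T\in\cS$ there is $T'\in\cT$ that agrees with $T$ on $R$ and has $D_{T'}(g)=0$. Fix $\psi$ as in Theorem~\ref{sharp}.

\begin{lem}\label{lem:adjust}
Let $\mu$ be a finitely supported, generating, $\theta$-invariant probability measure, and let $\eta>0$. For every sufficiently large $n$ there is a measure $\mu'$ with the same properties such that
\[
\sum_g|\mu'(g)-\mu(g)|\big(1+\psi(|g|)\big)<\eta
\]
and the $\mu'$-walk at time $n$ is $(\cS,R)$-adjustable with probability greater than $1-\eta$.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:coarse} to $\cS=\{T_1,\dots,T_q\}$. Let $J_i$ be the arc swept out by $y_+$ in the $i$-th slide, and let $y_i$ be the point $y_-$ of $T_i$. Choose $v_i\in H$ with $d(y_i,v_iy_i)>\max_{y\in J_i}d(y_i,y)$. Then $v_iJ_i$ lies in a single direction $d_i$ at $y_i$. Likewise, all the arcs $v_i^{-1}\gamma^{-1}J_i$ with $\gamma\in\operatorname{Stab}(y_i)$ lie in a single direction $d_i'$ at $y_i$.

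\emph{The measure.} We will choose constants $\lambda$ and $K$, in this order, independently of $n$. Put $M=\lceil K\sqrt n\rceil$. Let $\gamma_1,\dots,\gamma_q$ be independent, with $\gamma_i$ uniform on a set of $n^2$ elements of $\operatorname{Stab}(y_i)$ of word length $O(\log n)$. Such sets exist because these stabilizers are non-abelian free groups. Put
\[
u_i=\gamma_iv_i,\qquad \sigma=z^Mx\,cu_1cu_2\cdots cu_qc\,x'z^M,
\]
where the letters $x,x'$ make the word reduced. A $\mu'$-step has law $\mu$ with probability $1-\lambda/n$. Otherwise it is \emph{special}: it is a copy of $\sigma$ or of $\theta\sigma$, with equal probabilities. Since $|\sigma|=O(\sqrt n)$ and $\psi(t)=o(t^2)$, the required bound on $\mu'-\mu$ holds for large $n$.

Let $l$ be the number of special steps up to time $n$, and let $e$ be the number of copies of $\sigma$ minus the number of copies of $\theta\sigma$. For $l\ge1$, the element $w_n$ is conjugate to $\sigma_1g_1\cdots\sigma_lg_l$, where the $\sigma_j$ are the special steps. Given the times of these steps, the $g_j$ are independent products of $\mu$-steps. As $n\to\infty$, the law of $l$ tends to a Poisson law with mean $\lambda$, and the numbers of steps in the $g_j$ tend to infinity in probability. Choose $\lambda$ large, and then use Lemma~\ref{lem:canc}(1) to choose $l_0$ and $t$, so that for large $n$ the following event $W$ has probability greater than $1-\eta/3$:
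\begin{quote}
$e\ne0$, $l\le l_0$, every $|g_j|>2t$, and fewer than $t$ letters cancel at each junction of the cyclic product.
\end{quote}
These choices do not depend on $K$. Once $M>t$, the event $W$ does not depend on the elements $\gamma_i$ used in the special steps.

\emph{A change of sign.} On each slide fix two trees at which $D_T(z)$ has opposite signs. For each of these $2q$ trees, $D_T=\bar\phi$ with $\phi=\ell-\ell\circ\theta$, where $\ell$ is a multiple of an element of $\cL$. On $W$, quasi-additivity gives
\[
D_T(w_n)=2eM\,D_T(z)+\sum_j\phi(g_j)+O(\log n).
\]
Given the special times, $\E\phi(g_j)=0$ by $\theta$-invariance, and $\E\phi(g_j)^2=O(n)$ by Proposition~\ref{prop:unif} for $\mu$, with a constant independent of $K$. Choose $K$ large. Then on $W$, outside an event of probability $\eta/3$, each function $s\mapsto D_{T_i^s}(w_n)$ takes both signs.

\emph{An exact zero in $\cT$.} A zero of this function need not lie in $\Lambda$, so we use a second slide. Fix $i$ and mark the syllable $u_i$ in $\sigma_1$. Condition on all the random data except the element $\gamma_i$ in this syllable, and assume that $W$ holds. The unmarked syllables of $w_n$ are then fixed, and there are $O(n)$ of them. An arc meets at most two directions at $y_i$. So all but $O(n)$ directions at $y_-=y_i$ are free for the unmarked syllables and for the syllables of elements of $R$, simultaneously for all positions $y_+\in J_i$. The $n^2$ possible directions $\gamma_id_i$ are distinct. With conditional probability $1-O(1/n)$, therefore, $\gamma_id_i$ is such a direction and differs from $d_i'$.

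In that case slide $y_-$ by $\tau$ towards $u_iy_i$, that is, in the direction $\gamma_id_i$. The marked syllable contributes $d(u_i^{-1}y_+,y_-)$ to one of $\|w_n\|,\|\theta w_n\|$, and $d(y_-,u_iy_+)$ to the other. By the choice of $v_i$, there is $\tau_0>0$ such that for all $y_+\in J_i$ and $\tau<\tau_0$ the slide is defined, the first term increases by $\tau$, and the second decreases by $\tau$. So this slide preserves the lengths on $R$ and changes $D(w_n)$ by exactly $-2\epsilon\tau$, for a sign $\epsilon$ independent of $y_+$ and $\tau$.

By the change of sign, continuity, and the density of $\Lambda$, there is $s\in\Lambda$ with $0<\epsilon D_{T_i^s}(w_n)<2\tau_0$. By \eqref{eq:parity}, $\tau=\epsilon D_{T_i^s}(w_n)/2$ lies in $\Lambda$. Sliding $y_+$ by $s$ and then $y_-$ by $\tau$ gives the required $T'\in\cT$. The total probability of failure is at most $2\eta/3+O(1/n)$.
\end{proof}

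\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
Let $T_0\in\cT$ have $y_+\ne y_-$. If $h_\pm\ne1$ fixes $y_\pm$, then $g_0=ch_+c^{-1}h_-$ has $D_{T_0}(g_0)\ne0$ by \eqref{eq:len}. Let $\mu_0$ be uniform on $A^{\pm1}$, let $\cS_0=\{T_0\}$, let $R_0$ be a ball containing $g_0$, and let $n_0=1$.

For $k\ge1$, apply Lemma~\ref{lem:adjust} to $\mu_{k-1},\cS_{k-1},R_{k-1}$ with $\eta_k=2^{-k}/(10Nn_{k-1})$. This gives $n_k>n_{k-1}$ and $\mu_k$. Let $R_k\supsetneq R_{k-1}$ be a ball containing the support of $\mu_k^{*n_k}$. For every $T\in\cS_{k-1}$ and every $(\cS_{k-1},R_{k-1})$-adjustable $g\in R_k$, choose one adjusted tree $T'$. Let $\cS_k$ be the finite set of chosen trees.

The measures $\mu_k$ converge in $\ell^1$ to a probability measure $\mu$ that charges every element of $A^{\pm1}$ and has finite $\psi$-moment. For the $\mu$-walk, $w_{n_k}$ fails to be an adjustable element of $R_k$ with probability at most $\eta_k+n_k\sum_{j>k}\eta_j\le2^{-k-1}$. So with probability at least $1/2$ there are trees $T_k\in\cS_k$, for all $k\ge 1$, such that $T_k$ agrees with $T_{k-1}$ on $R_{k-1}$ and $D_{T_k}(w_{n_k})=0$. Their length functions converge, and the limit agrees with $T_k$ on the $\theta$-invariant set $R_k$. The limit is thus a tree $T\in\cvnbar$ with $D_T(g_0)\ne0$ and $D_T(w_{n_k})=0$ for all $k\ge1$. The distinct trees $T$ and $T\theta$ agree on $\{w_{n_k}:k\ge1\}$.
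\end{proof}

\section{Making random elements elliptic}

We prove Theorem~\ref{sharp}(2) with an infinite folding sequence, a technique developed in~\cite{Du}. Fix distinct $a_1,a_2\in A$. In this section a \emph{splitting} is a decomposition $F_N=G_1*_{G_0}G_2$ into finitely generated subgroups with $a_i\in G_i\setminus G_0$ for $i=1,2$. Call $t\in G_i\setminus G_0$ \emph{loose} if $\langle G_0,t\rangle=G_0*\langle t\rangle$ and this group does not contain $a_i$. If $t$ is loose, so is every element of $G_0t^{\pm1}G_0$.

\emph{Folding} a loose element $t\in G_1$ gives the splitting $G_1*_{G_0'}G_2'$, where
\[
G_0'=G_0*\langle t\rangle,\qquad G_2'=G_2*_{G_0}G_0'=G_2*\langle t\rangle.
\]
Note that $G_0'\cap G_2=G_0$. Loose elements of $G_2$ are folded symmetrically.

\begin{lem}\label{lem:loose}
Let $\beta=b_0c_1b_1\cdots c_mb_m$, where $m\ge1$, $b_j\in G_2\setminus G_0$ and $c_j\in G_0'\setminus G_0$. Then $\beta$ is loose in the new splitting. In particular $a_2ta_2$ is loose.
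\end{lem}

\begin{proof}
Call an element of $G_2*\langle t\rangle$ a \emph{$t$-word} if its normal form begins and ends with a nonzero power of $t$. Then $\beta=x\tau y$, with $\tau$ a $t$-word and $x,y\in G_2\setminus G_0$. If $xy\in G_0$, replace $\beta$ by $\beta(xy)^{-1}$. So we may assume that $xy=1$ or $xy\notin G_0$. Nonzero powers of $t$-words are $t$-words, as there is no torsion. Hence for $k>0$ we have $\beta^k=x\tau_ky$ with $\tau_k$ a $t$-word.

Consider $\gamma_0\beta^{k_1}\gamma_1\cdots\beta^{k_p}\gamma_p$, where $p\ge1$, $k_j\ne0$, $\gamma_j\in G_0'$, and $\gamma_j\ne1$ for $0<j<p$. Between consecutive words $\tau_{|k_j|}^{\pm1}$ stands $y'\gamma_jx'$, with $y'\in\{y,x^{-1}\}$ and $x'\in\{x,y^{-1}\}$. If $\gamma_j\in G_0$, this is a nontrivial element of $G_2$, by our assumption on $xy$. Otherwise its normal form begins and ends in $G_2\setminus G_0$. So no letter of the words $\tau_{|k_j|}^{\pm1}$ cancels here, and similarly none cancels against $\gamma_0$ or $\gamma_p$. The product is therefore not in $G_2$. This shows that $\langle G_0',\beta\rangle=G_0'*\langle\beta\rangle$ and that this group meets $G_2$ in $G_0$.
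\end{proof}

\begin{lem}\label{lem:zip}
For every splitting with a loose element there is a reduced word $v$ with the following property. If the cyclic reduction of $w$ contains $v$, then finitely many folds lead to a splitting that has a loose element and in which $w$ is elliptic.
\end{lem}

\begin{proof}
Let $t\in G_1$ be loose, say. Take an equivariant map from the Cayley tree to the Bass--Serre tree that sends vertices to vertices and is linear on edges. The preimage of the midpoint of the edge fixed by $G_0$ is a finite union of $G_0$-orbits. As $G_0$ is finitely generated, the convex hull of this preimage lies in a bounded neighborhood of it, and so has bounded image. Consequently the image of any geodesic segment stays uniformly close to the geodesic between the images of its endpoints.

Let $v$ be a high power of the cyclic reduction of the hyperbolic element $ta_2$. Suppose that the cyclic reduction of $w$ contains $v$ and that $w$ is not already elliptic. By the previous paragraph, the axis of $w$ in the Bass--Serre tree shares a long segment with a translate of the axis of $ta_2$. So the cyclically reduced form of $w$ in the amalgam has a syllable in $G_0t^{\pm1}G_0$, and this syllable is loose.

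Fold this syllable. If all $G_1$-syllables of $w$ lie in $G_0'$, then $w$ becomes elliptic. Otherwise those that lie in $G_0'$ merge with their neighbors into elements $\beta$ as in Lemma~\ref{lem:loose}. The new cyclically reduced form is then shorter and again has a loose syllable. Repeat until $w$ is elliptic. The final splitting has a loose element by Lemma~\ref{lem:loose}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
Start with $\langle a_1\rangle*\langle A\setminus\{a_1\}\rangle$, in which $a_1^2$ is loose. Suppose that $n_1<\dots<n_{k-1}$ have been chosen and that the current splitting is a function of the first $n_{k-1}$ letters. There are finitely many possible splittings, and so finitely many corresponding words $v$. Choose $n_k>n_{k-1}$ such that the cyclic reduction of $w_{n_k}$ contains all these words with probability at least $1-2^{-k-1}$. When it does, apply Lemma~\ref{lem:zip} to $w_{n_k}$ to get the next splitting.

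With probability at least $1/2$ every stage succeeds. The groups $G_0,G_1,G_2$ increase with $k$, so their unions give an amalgam $F_N=G_1^\infty*_{G_0^\infty}G_2^\infty$ with $a_i\in G_i^\infty\setminus G_0^\infty$. In its Bass--Serre tree, $a_1a_2$ is hyperbolic and every $w_{n_k}$ is elliptic.
\end{proof}

\end{document}
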